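\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{bm}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{property}{Property}

\newcommand{\bpi}{\bm{\pi}}
\newcommand{\tpi}{\bm{\tilde{\pi}}}

\begin{document}

\title{\textsc{A Short Route to the Two-Parameter Prediction Rule under Subjective Expected Utility}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract} Schipper (2025) characterizes the Pitman--Zabell prediction rule by betting behavior, quoting a theorem of Zabell (1997) for the main step. We give a short, self-contained proof. Swapping two consecutive draws yields two identities, which reduce to a single linear equation for the numerator and the denominator of the rule. The argument never uses the postulate on how novelty is predicted, so that postulate is redundant. Schipper's theorem is not correct as printed. One of its bets must be placed on a single known object, and its properties allow a positive probability that the first object recurs forever. We describe all beliefs that satisfy the intended properties, show that the two-parameter rule holds exactly when this probability is zero, and recover all parameters from choices.\\
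\\
\noindent {\bf Keywords}: Exchangeable random partitions, sufficientness postulate, novelty, awareness of unawareness, subjective expected utility.\\

\noindent {\bf JEL Classification Numbers}: D81, D83
\end{abstract}

\newpage

\section{Introduction}

A naturalist on an unexplored island catches one animal a day. She has no list of the species that live there. Still, she can bet that tomorrow's catch will be of the same species as yesterday's, or of a species she has never seen. Which principles of betting determine her odds?

The best known answer is the two-parameter rule of Pitman (1995) and Zabell (1997). After $T$ draws, an object that has been seen $n$ times is given probability $(n - \alpha)/(T + \theta)$, and the remaining probability goes to novelty. Zabell's derivation starts from four postulates: the order of the draws is irrelevant; no finite history is ruled out; the probability of a known object depends only on its frequency and on $T$; and the probability of novelty depends only on the number of known objects and on $T$. Schipper (2025, Theorem 1) expresses these postulates as properties of preferences and computes $\alpha$ and $\theta$ from two certainty equivalents. For the passage from the postulates to the formula, he cites Zabell.

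We make this passage directly, with the first three postulates only. Fix a known object and swap the next two draws, first against an object seen once and then against ``anything else''. The first swap shows that, as soon as two objects are known, the probability of an object of frequency $n$ is a ratio $w_n/D_T$. The second swap then reads
$$D_{T+1} - D_T = w_{n+1} - w_n.$$
Both sides must be constant, and this is the rule. In the language of urns, the total weight in the urn grows by exactly as much as the weight of the color just drawn. Histories with only one known object are handled by a telescoping sum.

Two corrections to Schipper's statement are unavoidable. First, his displayed property for known objects bets on \emph{all} objects of a given frequency together, whereas his explanation and his proof concern \emph{one} such object. The two-parameter rule violates the displayed version, so we use the intended one. Second, the postulates allow the decision maker to give positive probability to never seeing a second object. In that case the rule fails as long as she has seen only one. Proposition~\ref{corrections} gives the counterexamples, and Theorem~\ref{main} is an exact characterization both with and without this possibility. The possibility itself is not our discovery. Zabell (1997) accommodates it with a third parameter, which is missing from the version of his result that Schipper quotes.

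Our argument has several precedents. Zabell follows the method of Johnson (1932): he establishes linearity at each sample size and then matches the coefficients across sample sizes. Gnedin and Pitman (2006, Lemma 2 and Corollary 4), reproving a result of Kerov (2006), obtain the two-parameter family by constant increments and separation of variables, two devices that we also use. They start from a product formula for the probabilities of partitions, which in the present setting would first have to be derived. Bacallado et al.\ (2017) characterize such product models by postulates on both known and novel objects. Closest in technique are Lee et al.\ (2013, Lemma 1 and Corollary 1), who deduce linear weights by swapping consecutive draws. They assume time-independent weights and a fixed weight on novelty, which confines the result to $\alpha = 0$. The swap of one color against its complement is familiar from two-color urns (Hill, Lane, and Sudderth, 1987).\footnote{Our accounts of Zabell (1997) and Hill, Lane, and Sudderth (1987) have not been rechecked against the original texts. No proof below relies on them.} What we add is the combination of the two swaps, in which the probability of novelty never appears. We know of no earlier statement that the fourth postulate can be dropped. The review by Camerlenghi and Favaro (2021, Section 2), for example, retains it.

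Section~\ref{setting} sets up the model and Section~\ref{results} states the results. Section~\ref{discussion} explains where the savings come from. All proofs are in Appendix~\ref{proofs}.

\section{Subjective Expected Utility over Partitions\label{setting}}

The model is Schipper's, with lighter notation. Write $\Pi^T$ for the set of partitions of $\{1, \ldots, T\}$. A partition $\bpi \in \Pi^T$ records a history of $T$ draws, two periods sharing a cell when they produced the same object. It has $|\bpi|$ cells $\bpi_1, \bpi_2, \ldots$, ordered by their least elements, and $|\bpi_j|$ is the \emph{frequency} of object $j$. Adding $T+1$ to cell $j$ gives the partition $\bpi + j$. Adding the new cell $\{T+1\}$ gives $\bpi + \bullet$.

On a measurable state space $\Omega$ there are measurable surjections $\pi^T : \Omega \to \Pi^T$, $T \geq 1$, such that $\pi^{T+1}(\omega)$ always restricts to $\pi^T(\omega)$. For $\bpi \in \Pi^T$, put $[\bpi] := \{\omega : \pi^T(\omega) = \bpi\}$. This event is the disjoint union of $[\bpi + \bullet]$ and the events $[\bpi + j]$, $j \leq |\bpi|$. The event that no second object is ever drawn is
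$$N := \bigcap_{T \geq 1} \big[\{\{1, \ldots, T\}\}\big].$$

The decision maker has a preference $\succeq$ on a set of measurable acts $\Omega \to \mathbb{R}$ that contains all simple (finite-valued) acts. Real numbers stand for constant acts. The act $f_E g$ equals $f$ on $E$ and $g$ elsewhere, so $1_E 0$ is a bet on $E$. An event $E$ is \emph{null} if $f_E h \sim g_E h$ for all simple acts $f, g, h$. The conditional preference $f \succeq_{\bpi} g$ means $f_{[\bpi]} 0 \succeq g_{[\bpi]} 0$.

\begin{assumption}[Subjective Expected Utility]\label{SEU} The preference $\succeq$ is represented by $f \mapsto \int u \circ f \, d\mu$, where $\mu$ is a countably additive probability measure and $u : \mathbb{R} \to \mathbb{R}$ is continuous with $u(0) = 0 \neq u(1)$.
\end{assumption}

Schipper likewise takes the representation as given, referring to Wakker (1989) for its axioms. His proofs use a strictly increasing $u$, normalized so that $u(0) = 0$.

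Under Assumption~\ref{SEU}, an event is null exactly when it has probability zero. Moreover, if $\mu([\bpi]) > 0$, then
\begin{equation}\label{CE}
1_E 0 \sim_{\bpi} z \quad \Longleftrightarrow \quad \mu(E \mid [\bpi]) = \frac{u(z)}{u(1)}.
\end{equation}
Such a certainty equivalent $z$ exists by the intermediate value theorem. Two bets therefore have the same certainty equivalents exactly when they have the same probability of winning. Unconditional bets are the case $\bpi = \{\{1\}\}$.

\section{Partition Exchangeability and the Prediction Rule\label{results}}

The first four properties are Schipper's and keep his numbers, with Property~\ref{known} in its intended form. Each displayed equivalence is required for every $z \in \mathbb{R}$. It thus says that two bets have the same certainty equivalents.

\begin{property}[Partition Symmetry]\label{symmetry} If $\bpi, \tpi \in \Pi^T$ have the same cell sizes, counted with multiplicity, then
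$$1_{[\bpi]} 0 \sim z \quad \Longleftrightarrow \quad 1_{[\tpi]} 0 \sim z.$$
\end{property}

\begin{property}[Full Support]\label{support} None of the events $[\bpi]$ is null.
\end{property}

\begin{property}[Frequency Dependence of a Known]\label{known} If $\bpi, \tpi \in \Pi^T$ and $|\bpi_i| = |\tpi_j|$, then
$$1_{[\bpi + i]} 0 \sim_{\bpi} z \quad \Longleftrightarrow \quad 1_{[\tpi + j]} 0 \sim_{\tpi} z.$$
\end{property}

\begin{property}[Frequency Dependence of Novelty]\label{novelty} If $\bpi, \tpi \in \Pi^T$ and $|\bpi| = |\tpi|$, then
$$1_{[\bpi + \bullet]} 0 \sim_{\bpi} z \quad \Longleftrightarrow \quad 1_{[\tpi + \bullet]} 0 \sim_{\tpi} z.$$
\end{property}

The next property does not appear in Schipper's paper. It says that a bet on drawing the same object forever is worthless.

\begin{property}[A Second Object]\label{second} The event $N$ is null.
\end{property}

\begin{definition} Let $\alpha \in [0, 1)$ and $\theta > -\alpha$. A probability measure $\nu$ on $\Omega$ \emph{follows the $(\alpha, \theta)$-rule} if for all $T \geq 1$, $\bpi \in \Pi^T$, and $j \leq |\bpi|$,
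\begin{align}
\nu([\bpi + j] \mid [\bpi]) &= \frac{|\bpi_j| - \alpha}{T + \theta}, \label{rule_known} \\
\nu([\bpi + \bullet] \mid [\bpi]) &= \frac{\alpha |\bpi| + \theta}{T + \theta}. \label{rule_novel}
\end{align}
\end{definition}

The right-hand sides are positive, so by induction every conditioning event has positive probability. At any given $\bpi$, equation~(\ref{rule_novel}) follows from the equations~(\ref{rule_known}) because probabilities sum to one.

\begin{theorem}\label{main} Suppose Assumption~\ref{SEU} holds.
\begin{itemize}
\item[(i)] Properties~\ref{symmetry} to~\ref{known} hold if and only if $\mu(N) < 1$ and $\mu(\cdot \mid \Omega \setminus N)$ follows the $(\alpha, \theta)$-rule for some $\alpha \in [0, 1)$ and $\theta > -\alpha$. In this case Property~\ref{novelty} holds too, and $\mu$ itself satisfies~(\ref{rule_known}) and~(\ref{rule_novel}) whenever $|\bpi| \geq 2$.

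\item[(ii)] The measure $\mu$ follows some $(\alpha, \theta)$-rule if and only if Properties~\ref{symmetry} to~\ref{second} hold. Property~\ref{novelty} may be omitted from this list.

\item[(iii)] Suppose Properties~\ref{symmetry} to~\ref{known} hold. Let $\bpi = \{\{1\}, \{2, 3\}\}$, and let $z, k, y \in \mathbb{R}$ satisfy
$$1_{[\bpi + \bullet]} 0 \sim_{\bpi} z, \qquad 1_{[\bpi + 1]} 0 \sim_{\bpi} k, \qquad 1_{[\{\{1\}, \{2\}\}]} 0 \sim y.$$
Then
\begin{equation}\label{parameters}
\alpha = \frac{3u(k) + u(z) - u(1)}{2u(k) + u(z) - u(1)}, \qquad \theta = \frac{2u(1) - 6u(k) - 3u(z)}{2u(k) + u(z) - u(1)},
\end{equation}
and
\begin{equation}\label{gamma}
\mu(N) = 1 - \frac{1 + \theta}{\alpha + \theta} \cdot \frac{u(y)}{u(1)}.
\end{equation}
\end{itemize}
\end{theorem}

Part (ii), together with~(\ref{parameters}), is the corrected form of Schipper's Theorem 1. It has both directions, the whole parameter range, and his formulas for $\alpha$ and $\theta$. Part (i) says exactly what the four intended properties yield when nothing is added to them. Although $N$ concerns the infinite future, (\ref{gamma}) shows that Property~\ref{second} can be tested with one more bet, on the second draw.

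We now turn to the need for the two corrections. Call Schipper's displayed version of the third property \emph{Property~\ref{known}$'$}. It requires that the bet on ``the object drawn at $T+1$ was drawn exactly $n$ times before'' have the same conditional certainty equivalents at all $\bpi \in \Pi^T$ with a cell of size $n$.

\begin{proposition}\label{corrections} \mbox{}
\begin{itemize}
\item[(i)] Under Assumption~\ref{SEU}, Property~\ref{known}$'$ fails whenever $\mu$ follows an $(\alpha, \theta)$-rule. In fact, Properties~\ref{support}, \ref{known}$'$, and~\ref{novelty} cannot hold together.
\item[(ii)] There are preferences that satisfy Assumption~\ref{SEU} and Properties~\ref{symmetry} to~\ref{novelty} although $\mu$ follows no $(\alpha, \theta)$-rule.
\end{itemize}
\end{proposition}

Schipper's characterization of the one-parameter rule of Ewens (1972), his Theorem 2, needs only the first correction.

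\begin{corollary}\label{Ewens} Under Assumption~\ref{SEU}, $\mu$ follows the $(0, \theta)$-rule for some $\theta > 0$ if and only if Properties~\ref{symmetry} to~\ref{known} hold and Property~\ref{novelty} holds without the restriction $|\bpi| = |\tpi|$. In this case $\theta = u(y)/(u(1) - u(y))$.
\end{corollary}

\section{Discussion\label{discussion}}

Three things keep the proof short. First, novelty is absorbed into ``anything else''. There is then only one unknown function, and no product formula has to be established before solving for it. Second, one equation gives linearity in the frequency, linearity in time, and equality of the two slopes. No coefficients are left to be matched across sample sizes. Third, one inequality shows that the common slope is at least one. This gives the range of $\alpha$ and removes the need to treat zero or negative slopes separately. The proof uses neither a representation theorem for exchangeable partitions nor an extension of $\mu$ to another space.

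The proof also gives a different role to ``reverse'' Bayesianism (Karni and Vier{\o}, 2013), the principle that a discovery leaves the odds between known objects unchanged. Schipper obtains it as a consequence of the prediction rule. Here it comes first: by identity~(\ref{swap1}) below, the odds between two known objects depend on their frequencies but not on time. The rule is then derived from this fact.

\appendix

\section{Proofs\label{proofs}}

\subsection*{Proof of Theorem~\ref{main}}

By~(\ref{CE}), Properties~\ref{symmetry} to~\ref{known} together are equivalent to the following: $\mu([\bpi])$ is positive and depends only on the multiset of cell sizes, and there is a function $p$ such that
$$\mu([\bpi + j] \mid [\bpi]) = p(|\bpi_j|, T) \qquad \text{for all } T \geq 1,\ \bpi \in \Pi^T,\ j \leq |\bpi|.$$
In particular, $0 < p(n, T) < 1$ for $1 \leq n \leq T$. Steps 1 to 3 assume these conditions and prove ``only if'' in (i).

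\paragraph{Step 1: Two swaps.} Condition on a history $\bpi \in \Pi^T$ in which some object $j$ has frequency $n$. Interchanging the periods $T+1$ and $T+2$ permutes the two-period extensions of $\bpi$. It preserves their cell sizes and hence their probabilities.

If $n < T$, we can choose $\bpi$ so that another object $i$ has frequency one. Since ``$j$, then $i$'' is as likely as ``$i$, then $j$'',
\begin{equation}\label{swap1}
p(n, T)\, p(1, T+1) = p(1, T)\, p(n, T+1), \qquad 1 \leq n < T.
\end{equation}
For any $n \leq T$, ``$j$, then not $j$'' is as likely as ``not $j$, then $j$''. Whichever other object is drawn at $T+1$, known or novel, the frequency of $j$ stays at $n$. Hence
\begin{equation}\label{swap2}
p(n, T) \big(1 - p(n+1, T+1)\big) = \big(1 - p(n, T)\big)\, p(n, T+1), \qquad 1 \leq n \leq T.
\end{equation}

\paragraph{Step 2: At least two known objects.} For $T \geq 2$, let $D_T := 1/p(1, T)$. By~(\ref{swap1}), the positive number $w_n := p(n, T) D_T$ is the same for all $T > n$, and $w_1 = 1$. For $n < T$, substitute $p(n, T) = w_n/D_T$ and its analogues at $T+1$ into~(\ref{swap2}), and multiply by $D_T D_{T+1}/w_n$. The result is
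$$D_{T+1} - D_T = w_{n+1} - w_n, \qquad 1 \leq n < T.$$
Taking $n = 1$ shows that the left side is a constant $d$ for all $T \geq 2$. Taking $T = n+1$ shows that the right side equals $d$ for all $n \geq 1$.

After $T$ distinct objects in $T$ draws, a repetition has probability $T/D_T$. Thus $T \leq D_T = D_2 + (T-2)d$ for all $T \geq 2$, which forces $d \geq 1$. Put $\alpha := 1 - 1/d \in [0, 1)$ and $\theta := D_2/d - 2$. Then $w_n = d(n - \alpha)$ and $D_T = d(T + \theta)$, so
\begin{equation}\label{solution}
p(n, T) = \frac{n - \alpha}{T + \theta}, \qquad 1 \leq n < T.
\end{equation}
If $|\bpi| \geq 2$, all frequencies are less than $T$. Therefore $\mu$ satisfies~(\ref{rule_known}), and with it~(\ref{rule_novel}), at every such $\bpi$.

\paragraph{Step 3: One known object.} Let $q_T := \mu([\{\{1, \ldots, T\}\}])$ and $\gamma := \mu(N) = \lim_T q_T$. The second object first appears at $T+1$ with probability
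$$s_T := q_T - q_{T+1} = q_T \big(1 - p(T, T)\big) > 0.$$
Multiplying~(\ref{swap2}) for $n = T$ by $q_T$ gives $s_{T+1} = s_T\, p(T, T+1)$. By~(\ref{solution}), this says
$$(T + 1 + \theta) s_{T+1} = (T - \alpha) s_T = (T + \theta) s_T - (\alpha + \theta)(q_T - q_{T+1}).$$
Hence $c := (T + \theta) s_T - (\alpha + \theta)(q_T - \gamma)$ does not depend on $T \geq 1$, and so $(T + \theta) s_T \to c$. Since $\sum_T s_T \leq 1$ while the harmonic series diverges, $c = 0$. That is,
\begin{equation}\label{onecell}
(T + \theta)\, s_T = (\alpha + \theta)(q_T - \gamma), \qquad T \geq 1.
\end{equation}
We have $q_T - \gamma \geq s_T > 0$, and in particular $\gamma < 1$. Since $2 + \theta = D_2/d > 0$, the case $T = 2$ of~(\ref{onecell}) gives $\theta > -\alpha$.

Let $\nu := \mu(\cdot \mid \Omega \setminus N)$. At the one-cell partition in $\Pi^T$, the measure $\nu$ gives novelty the conditional probability $s_T/(q_T - \gamma) = (\alpha + \theta)/(T + \theta)$, leaving $(T - \alpha)/(T + \theta)$ for the known object. At every other partition $\bpi$, the event $[\bpi]$ is disjoint from $N$, so $\nu$ and $\mu$ make the same predictions. By Step 2, $\nu$ follows the $(\alpha, \theta)$-rule.

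\paragraph{Step 4: The converse.} Suppose that $\gamma := \mu(N) < 1$ and that $\nu := \mu(\cdot \mid \Omega \setminus N)$ follows the $(\alpha, \theta)$-rule. Multiplying the predictions along a history $\bpi \in \Pi^T$ gives the formula of Pitman (1995),
$$\nu([\bpi]) = \frac{\prod_{i=1}^{|\bpi| - 1} (\theta + i\alpha)}{\prod_{t=1}^{T-1} (t + \theta)} \ \prod_{j=1}^{|\bpi|} \ \prod_{n=1}^{|\bpi_j| - 1} (n - \alpha).$$
This is positive and depends only on the multiset of cell sizes. As $\mu \geq (1 - \gamma)\nu$, Property~\ref{support} holds. For partitions with at least two cells we have $\mu([\bpi]) = (1 - \gamma)\nu([\bpi])$, and $\mu$ satisfies~(\ref{rule_known}) and~(\ref{rule_novel}). By~(\ref{CE}), Properties~\ref{symmetry}, \ref{known}, and~\ref{novelty} hold for any two such partitions. The remaining partition in $\Pi^T$ is the only one with a single cell and the only one with a cell of size $T$, so these properties compare it only with itself. This completes (i).

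\paragraph{Step 5: Parts (ii) and (iii).} Under Properties~\ref{symmetry} to~\ref{known} and~\ref{second}, we have $\mu = \mu(\cdot \mid \Omega \setminus N)$, which follows an $(\alpha, \theta)$-rule by (i). Conversely, if $\mu$ follows such a rule, then
$$\mu(N) = \prod_{T \geq 1} \left(1 - \frac{\alpha + \theta}{T + \theta}\right) = 0,$$
again because the harmonic series diverges. So Property~\ref{second} holds, and (i) gives the other four. This proves (ii).

For (iii), let $K := u(k)/u(1)$ and $Z := u(z)/u(1)$. By~(\ref{CE}) and (i), the two known objects at $\{\{1\}, \{2, 3\}\}$ have probabilities
$$K = \frac{1 - \alpha}{3 + \theta} \qquad \text{and} \qquad 1 - K - Z = \frac{2 - \alpha}{3 + \theta}.$$
Their difference is $1 - 2K - Z = 1/(3 + \theta) > 0$. Thus $\alpha = 1 - K/(1 - 2K - Z)$ and $\theta = 1/(1 - 2K - Z) - 3$, which is~(\ref{parameters}). Finally, $q_1 = 1$ and $s_1 = u(y)/u(1)$, so~(\ref{gamma}) is the case $T = 1$ of~(\ref{onecell}). \hfill $\Box$

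\subsection*{Proof of Proposition~\ref{corrections}}

(i) Take $T = 3$ and $n = 1$. Under an $(\alpha, \theta)$-rule, the bet in Property~\ref{known}$'$ wins with probability $3(1 - \alpha)/(3 + \theta)$ at $\{\{1\}, \{2\}, \{3\}\}$ and with probability $(1 - \alpha)/(3 + \theta)$ at $\{\{1\}, \{2, 3\}\}$. These differ.

Next suppose that Properties~\ref{support}, \ref{known}$'$, and~\ref{novelty} hold. For $T = 6$, let $r_n > 0$ be the common winning probability of the bet on frequency $n$. Novelty has probability $1 - r_2$ after cell sizes $(2, 2, 2)$ and probability $1 - r_1 - r_2 - r_3$ after cell sizes $(1, 2, 3)$. Property~\ref{novelty} makes these equal, a contradiction.

(ii) Let $\Omega$ be the set of partitions of the positive integers, with the $\sigma$-algebra generated by the restrictions $\pi^T$. Let $\nu$ be the law of the partition built draw by draw from the $(0, 1)$-rule, and let $\delta$ be the point mass at the partition with one cell. Rank simple acts by their expectation under $\mu := \frac{1}{2}\nu + \frac{1}{2}\delta$. Since $\nu(N) = 0$, we have $\mu(N) = \frac{1}{2}$ and $\mu(\cdot \mid \Omega \setminus N) = \nu$. Properties~\ref{symmetry} to~\ref{novelty} hold by Theorem~\ref{main}(i). If $\mu$ followed a rule, its predictions at $\{\{1\}, \{2, 3\}\}$ would force $(\alpha, \theta) = (0, 1)$. But $\mu$ gives novelty in the second period probability $\frac{1}{4}$, whereas that rule requires $\frac{1}{2}$. \hfill $\Box$

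\subsection*{Proof of Corollary~\ref{Ewens}}

Suppose the properties hold, and apply Theorem~\ref{main}(i). Comparing the probability of novelty at two and at three cells for $T = 3$ gives $\alpha = 0$. Comparing it at one and at two cells for $T = 2$ gives $s_2/q_2 = \theta/(2 + \theta)$, so $\gamma = 0$ by~(\ref{onecell}). Hence $\mu$ follows the $(0, \theta)$-rule. The converse follows from Theorem~\ref{main}(ii) and from~(\ref{rule_novel}) with $\alpha = 0$. The formula for $\theta$ is a rearrangement of $u(y)/u(1) = \theta/(1 + \theta)$. \hfill $\Box$

\end{document}
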